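\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\ldim}{\underline{\dim}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\md}{\mathcal{D}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}

\title{Periodization and the modified multifractal formalism for self-similar measures with overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\textbf{Abstract}.

Let $\mu$ be the distribution of $\sum_{i\ge1}X_id^{-i}$, where the $X_i$ are independent, identically distributed digits in $\{0,\ldots,m\}$ and $m\ge d$. Measures of this kind, such as the $3$-fold convolution of the Cantor measure, can violate the multifractal formalism. For $m<2d-2$ and regular weights, Shmerkin proved that the formalism is restored once the endpoints of the support are cut off, and he determined their effect on the $L^q$-spectrum. We give a short, self-contained proof. Away from the endpoints $\mu$ is comparable to its periodization, and the periodization is multiplicative, up to constants, across one fixed word. These two facts hold for all $m\ge d$ and all positive weights, and so does the resulting theorem.

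\section{Introduction and statement of results}

Let $\nu$ be a locally finite Borel measure on $\bbr$, and write $B(x,r)=[x-r,x+r]$. The local dimension of $\nu$ at $x\in\supp\nu$ is
\[
\dim\nu(x)=\lim_{r\to0}\frac{\log\nu(B(x,r))}{\log r}
\]
when the limit exists; the lower limit is denoted by $\ldim\nu(x)$. The multifractal spectrum is
\[
f_\nu(\alpha)=\dim_H\{x\in\supp\nu:\dim\nu(x)=\alpha\},
\]
where $\dim_H\varnothing=-\infty$. By a packing we mean a family of disjoint balls $B_i$ with a common radius $r$ and centers in $\supp\nu$. For compactly supported $\nu$ put
\[
S_{\nu,r}(q)=\sup\sum_i\nu(B_i)^q,\qquad
\tau_\nu(q)=\lim_{r\to0}\frac{\log S_{\nu,r}(q)}{\log r},
\]
the supremum being over packings of radius $r$. If the limit exists for all real $q$, then $\tau_\nu$ is called the $L^q$-spectrum. The multifractal formalism is the identity $f_\nu=\tau_\nu^*$, where $g^*(\alpha)=\inf_{q\in\bbr}(q\alpha-g(q))$.

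The formalism holds for strongly separated self-similar measures \cite{CM}. Hu and Lau \cite{HL} found that the $3$-fold convolution of the Cantor measure has an isolated local dimension, so it cannot hold there. A modified formalism was established for that measure in \cite{LW,FLW}, and for a whole class of measures by Shmerkin \cite{Sh}. His proof combines an estimate for the weights of neighboring atoms, transfer matrices, ``barrier digits'', and the theorem of \cite{CM} applied to a sequence of reweighted subsystems.

More general theories came later. Feng \cite{F} treated measures of finite type through Lyapunov exponents of matrix products. Feng and Lau \cite{FL} assumed only the weak separation condition, and proved the formalism on a specially chosen ball by means of a quasi-product property and a Moran construction. Hare, Hare and Shen \cite{HHS} and Rutar \cite{R1,R2} recovered the spectra on the whole support from the loop classes of a transition graph. The purpose of this paper is to prove Shmerkin's main result directly, without matrices, graphs or any previous multifractal theorem.

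Fix integers $m\ge d\ge2$ and a probability vector $\mathbf p=(p_0,\ldots,p_m)$ with positive entries. Let $X_1,X_2,\ldots$ be independent digits with distribution $\mathbf p$, and let $\mu$ be the law of $\sum_{i\ge1}X_id^{-i}$. This is the self-similar measure for the maps $x\mapsto(x+i)/d$ with weights $p_i$. As in \cite{Sh}, we write
\[
\delta=-1/\log d,\qquad \xi=m/(d-1),\qquad
\overline\alpha=\max\{\delta\log p_0,\delta\log p_m\}.
\]
Then $\xi>1$ and $\supp\mu=[0,\xi]$. Our main tool is the \emph{periodization} of $\mu$,
\[
\lambda(E)=\sum_{l\in\bbz}\mu(E+l).
\]
A \emph{grid interval of generation $n$} is an interval $d^{-n}[j,j+1)$ with $j\in\bbz$. Let $\md=\{0,\ldots,d-1\}$. For $u\in\md^n$, let $I_u\subset[0,1)$ be the grid interval whose base $d$ digits are $u$, and abbreviate $\lambda(u)=\lambda(I_u)$. The empty word has $\lambda$-value $1$. Set
\[
Z_n(q)=\sum_{u\in\md^n}\lambda(u)^q,\qquad
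\tau_n(q)=\frac{\delta}{n}\log Z_n(q).
\]
We will see in Lemma \ref{lemma:limit} that $\hat\tau=\lim_n\tau_n$ exists. Define
\[
\underline\alpha=\sup_{q>0}\frac{\hat\tau(q)}{q},\qquad
\alpha^*=\inf_{q<0}\frac{\hat\tau(q)}{q}.
\]
In both theorems $K$ is an arbitrary nondegenerate closed interval contained in $(0,\xi)$.

\begin{theorem}\label{theo:lq}
The $L^q$-spectrum of $\mu|_K$ exists and equals $\hat\tau$. The $L^q$-spectrum $\tau$ of $\mu$ exists as well. If $\alpha^*\ge\overline\alpha$, then $\tau=\hat\tau$. If $\alpha^*<\overline\alpha$, then there is $q_0<0$ such that
\[
\tau(q)=\begin{cases}\overline\alpha q&\text{for }q\le q_0,\\ \hat\tau(q)&\text{for }q>q_0.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{theo:formalism}
We have $f_{\mu|_K}(\alpha)=\hat\tau^*(\alpha)$ for all $\alpha\in\bbr$, and $f_\mu(\alpha)=\hat\tau^*(\alpha)$ for all $\alpha\in[\underline\alpha,\alpha^*]$. The local dimensions of $\mu$ at points of $(0,\xi)$ form exactly the interval $[\underline\alpha,\alpha^*]$, while $\dim\mu(0)=\delta\log p_0$ and $\dim\mu(\xi)=\delta\log p_m$.
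\end{theorem}

These statements contain Theorems 1.4, 1.5 and 1.6 of \cite{Sh}. There it is assumed that $d\ge3$, that $m<2d-2$, and that $\mathbf p$ is \emph{regular}, meaning $p_0,p_m\le p_i$ for $0<i<m$; also, the values $\alpha=\underline\alpha,\alpha^*$ are left out. The additional generality is largely within the scope of \cite{F,FL,HHS,R1,R2}, and our contribution is the proof.

In \cite{Sh} the quantities $\hat\tau$, $\underline\alpha$ and $\alpha^*$ are introduced by other formulae. The next proposition shows that the definitions agree. It plays no part in the proofs of the two theorems. Let
\[
\eta_n(j)=\mathbb P\Big(\sum_{i=1}^nX_id^{n-i}=j\Big)\qquad(j\in\bbz),
\]
and put $p_i=0$ for $i\notin\{0,\ldots,m\}$.

\begin{proposition}\label{prop:dictionary}
\begin{enumerate}
\item Suppose that $b$ is a barrier digit, that is, $V=d^{-1}[b,b+\xi]\subset(\xi-1,1)$. Let $J_n=\{j\in\bbz:d^{-n}[j,j+\xi]\subset V\}$ and $\hat S_n(q)=\sum_{j\in J_n}\eta_n(j)^q$. Then
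\[
\hat\tau(q)=\lim_{n\to\infty}\frac\delta n\log\hat S_n(q)
=\delta\,\sup_n\frac1n\log\hat S_n(q).
\]
\item For $0\le i\le m$ consider the matrix $M_i(l,l')=p_{i+l-dl'}$, indexed by the integers with $|l|,|l'|<\xi$. For $\sigma\in\{0,\ldots,m\}^n$ let $M(\sigma)=M_{\sigma_n}\cdots M_{\sigma_1}$, and let $\rho$ denote the spectral radius. Then
\begin{align*}
\underline\alpha&=\delta\log\limsup_{n\to\infty}\max_{|\sigma|=n}\rho(M(\sigma))^{1/n},\\
\alpha^*&=\delta\log\inf\{\rho(M(\sigma))^{1/|\sigma|}:\sigma_1\notin\{0,m\}\}.
\end{align*}
\end{enumerate}
\end{proposition}

The set $J_n$ consists of the values $\sum\sigma_id^{n-i}$ of the words $\sigma$ that begin with $b$, so $\hat S_n$ is the sum used in \cite{Sh}. Since $\delta<0$, the ``supremum'' in \cite[Theorem 1.5]{Sh} has to be taken before multiplying by $\delta$, as above. To obtain a barrier digit, \cite{Sh} may pass to an iterate of the system. This does not change $\mu$, so by Theorem \ref{theo:lq} it does not change $\hat\tau$, $\underline\alpha$ or $\alpha^*$.

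Several ingredients of our argument have precedents. Lemma \ref{lemma:product} is a form of the quasi-product property of \cite{FL}, and its word $w$ does the job of the barrier digit of \cite{Sh}. Concatenating longer and longer blocks is the Moran construction of \cite{FLWu,FL}. The recursion at the endpoints is adapted from \cite{Sh}. Self-similar measures reduced modulo one are studied in \cite{HHM}, and Testud \cite{T} analyzes another overlapping family by comparing $\mu$ with a symmetrized measure.

The simplification comes from Lemma \ref{lemma:compare}, which replaces $\mu$ by $\lambda$ on every $K$ at once, and from Lemma \ref{lemma:vectors}, which handles every $\alpha$ by one minimization. The only outside results used for the two theorems are Fekete's lemma, the strong law of large numbers and the mass distribution principle.

\section{Auxiliary results}

We write $A\asymp B$ if $C^{-1}B\le A\le CB$. Constants may depend on $d$, $\mathbf p$, $q$ and other fixed parameters, but never on a variable word, set, generation or radius.

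Conditioning on the first $n$ digits gives
\begin{equation}\label{eq:mu}
\mu(E)=\sum_{j\in\bbz}\eta_n(j)\,\mu(d^nE-j).
\end{equation}
Since the digits are consecutive and $m\ge d$, induction on $n$ shows that $\eta_n(j)>0$ exactly when $0\le j\le\xi(d^n-1)$. Summing (\ref{eq:mu}) over the integer translates of $E$, we get
\begin{equation}\label{eq:lambda}
\lambda(E)=\sum_{j\in\bbz}\bar\eta_n(j)\,\mu(d^nE-j),\qquad
\bar\eta_n(j)=\sum_{t\in\bbz}\eta_n(j+td^n).
\end{equation}
Let $\theta=\min_j\bar\eta_1(j)>0$ be the least probability of a residue class modulo $d$ under $\mathbf p$. The case $n=1$ of (\ref{eq:lambda}) shows that
\begin{equation}\label{eq:theta}
\theta\lambda(dE)\le\lambda(E)\le\lambda(dE),\qquad\text{whence}\qquad
\theta^{|u|}\le\lambda(u)\le1.
\end{equation}
The intervals $K_s=[\xi d^{-s},\xi-\xi d^{-s}]$ increase to $(0,\xi)$.

\begin{lemma}\label{lemma:compare}
Fix $s\ge1$. Then $\mu(E)\asymp\lambda(d^sE)\asymp\lambda(E)$ for all Borel sets $E\subset K_s$.
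\end{lemma}
\textit{Proof}. Here $d^sE\subset[\xi,\xi(d^s-1)]$, so $d^sE-j$ can meet $[0,\xi]$ only if $0\le j\le\xi(d^s-1)$. For these finitely many $j$ the coefficient $\eta_s(j)$ is positive. Hence (\ref{eq:mu}) gives $\mu(E)\asymp\sum_j\mu(d^sE-j)=\lambda(d^sE)$. The second comparison follows from (\ref{eq:theta}). $\blacksquare$

\medskip

We now fix an integer $k$ so large that $d^k>m+d+1$ and
\begin{equation}\label{eq:k}
l+d^{-k}[m,m+1)\subset K_k\qquad\text{for all integers }0\le l<\xi.
\end{equation}
This is possible because $m\ge\xi$. Let $w\in\md^k$ be the word with $I_w=d^{-k}[m,m+1)$.

\begin{lemma}\label{lemma:product}
For all words $u,v$ over $\md$, possibly empty,
\[
\lambda(uwv)\asymp\lambda(u)\lambda(v).
\]
\end{lemma}
\textit{Proof}. Let $I_u=d^{-n}[j,j+1)$. For any word $z$ we have $d^nI_{uz}=j+I_z$. Since $\mu$ is carried by $[0,\xi)$, equation (\ref{eq:lambda}) becomes
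\[
\lambda(uz)=\sum_{0\le l<\xi}\bar\eta_n(j-l)\,\mu(I_z+l).
\]
Put $c=\sum_{0\le l<\xi}\bar\eta_n(j-l)$. If $z$ is empty, the factors $\mu(I_z+l)$ are positive constants, so $\lambda(u)\asymp c$. If $z=wv$, then (\ref{eq:k}) and Lemma \ref{lemma:compare} give $\mu(I_z+l)\asymp\lambda(d^k(I_z+l))=\lambda(v)$ for each $l$. So $\lambda(uwv)\asymp c\,\lambda(v)$. $\blacksquare$

\medskip

The same word lets us pass from grid intervals to balls.

\begin{corollary}\label{coro:balls}
Let $u\in\md^n$, $x\in\overline{I_{uw}}$ and $d^{-n-k}\le r\le d^{1-n-k}$. Then $B(x,r)\subset I_u$ and $\lambda(B(x,r))\asymp\lambda(u)$.
\end{corollary}
\textit{Proof}. The interval $I_{uw}$ has length at most $r$. Its distances to the left and right ends of $I_u$ are $md^{-n-k}\ge r$ and $(d^k-m-1)d^{-n-k}>r$. Thus $I_{uw}\subset B(x,r)\subset I_u$, and $\lambda(uw)\asymp\lambda(u)$ by Lemma \ref{lemma:product}. $\blacksquare$

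\begin{lemma}\label{lemma:limit}
The functions $\tau_n$ converge locally uniformly on $\bbr$ to a finite concave function $\hat\tau$ with $\hat\tau(0)=-1$.
\end{lemma}
\textit{Proof}. By Lemma \ref{lemma:product}, $Z_{n+k+n'}(q)\ge cZ_n(q)Z_{n'}(q)$ for some $c=c(q)>0$. So the sequence $\log(cZ_{n-k}(q))$, $n\ge k$, is superadditive, and $\lim_n\tau_n(q)$ exists by Fekete's lemma. Each $\tau_n$ is concave by H\"older's inequality, and $\tau_n(0)=-1$. By (\ref{eq:theta}), $0\le\tau_n'\le\delta\log\theta$. Hence the limit is finite and the convergence is locally uniform. $\blacksquare$

\begin{lemma}\label{lemma:vectors}
Suppose that $\hat\tau^*(\alpha)>-\infty$. There are probability vectors $P_n$ on $\md^n$, with $\max_u|\log P_n(u)|=O(n^{5/4})$, such that the numbers
\[
a_n=\frac\delta n\sum_uP_n(u)\log\lambda(u),\qquad
h_n=\frac\delta n\sum_uP_n(u)\log P_n(u)
\]
satisfy $a_n\to\alpha$ and $\liminf_nh_n\ge\hat\tau^*(\alpha)$.
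\end{lemma}
\textit{Proof}. Choose $1\le R_n\le n^{1/4}$ tending to infinity so slowly that
\[
\varepsilon_n=\max_{|q|\le R_n}|\tau_n(q)-\hat\tau(q)|\to0.
\]
Let $q_n$ minimize $q\alpha-\tau_n(q)$ on $[-R_n,R_n]$, and set $P_n(u)=\lambda(u)^{q_n}/Z_n(q_n)$. The bound on $\log P_n$ follows from (\ref{eq:theta}). Direct computation gives $a_n=\tau_n'(q_n)$ and $h_n=q_na_n-\tau_n(q_n)$.

The derivative of the minimized function at $q_n$ is $\alpha-a_n$. It is zero if $|q_n|<R_n$, nonpositive if $q_n=R_n$, and nonnegative if $q_n=-R_n$. In all cases $q_n(a_n-\alpha)=R_n|a_n-\alpha|$. As the entropy of $P_n$ is at most $n\log d$,
\[
1\ge h_n=q_n\alpha-\tau_n(q_n)+R_n|a_n-\alpha|
\ge\hat\tau^*(\alpha)-\varepsilon_n+R_n|a_n-\alpha|.
\]
Both conclusions follow. $\blacksquare$

\medskip

The last lemma is the standard upper bound (see \cite[Theorem 4.1]{LN}). We include its proof.

\begin{lemma}\label{lemma:upper}
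If a compactly supported measure $\nu$ has a finite $L^q$-spectrum $\tau_\nu$, then $f_\nu\le\tau_\nu^*$ on $\bbr$.
\end{lemma}
\textit{Proof}. Fix $\alpha$, $q$ and $\varepsilon>0$. Every point of local dimension $\alpha$ belongs to one of the sets
\[
F_N=\{x\in\supp\nu:\nu(B(x,r))^q\ge r^{q\alpha+\varepsilon}\text{ for all }r<1/N\}.
\]
For small $r$, a packing of radius $r$ with centers in $F_N$ has at most
\[
r^{-q\alpha-\varepsilon}S_{\nu,r}(q)\le r^{-(q\alpha-\tau_\nu(q)+2\varepsilon)}
\]
members. So each nonempty $F_N$ has upper box dimension, and hence Hausdorff dimension, at most $q\alpha-\tau_\nu(q)+2\varepsilon$. Take the union over $N$, and then the infimum over $\varepsilon$ and $q$. $\blacksquare$

\section{Proof of the main results}

\textbf{Proof of Theorem \ref{theo:lq}}.

\medskip

\textbf{First step: restrictions}. Let $L$ be a compact interval containing $[l,l+1]$ for some $l\in\bbz$. For small $r$, define $n$ by $d^{-n-k}\le r<d^{1-n-k}$. We claim that
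\begin{equation}\label{eq:sandwich}
C^{-1}Z_n(q)\le S_{\lambda|_L,r}(q)\le CZ_{n+k+1}(q).
\end{equation}
For the first inequality, place inside each interval $l+I_u$, $u\in\md^n$, a ball of radius $r$ and mass $\asymp\lambda(u)$, using Corollary \ref{coro:balls}.

For the second, let $B$ be a ball in a packing of radius $r$. The interval $B\cap L$ has length between $r$ and $2r$. Among the grid intervals of generation $n+k+1$, it therefore contains at least one and meets at most $2d^2+1$. For either sign of $q$, it follows that $\lambda(B\cap L)^q\le C\sum\lambda(I)^q$, where $I$ runs over those that it meets. Each $I$ meets at most two balls of the packing, and $\lambda$ is periodic. This proves (\ref{eq:sandwich}), so $\lambda|_L$ has $L^q$-spectrum $\hat\tau$.

Given $K$, choose $s$ such that $K\subset K_s$ and $L=d^sK$ has length at least $2$. Lemma \ref{lemma:compare} gives $S_{\mu|_K,r}(q)\asymp S_{\lambda|_L,d^sr}(q)$, so $\mu|_K$ has $L^q$-spectrum $\hat\tau$. The balls used for the lower bound lie inside $L$, and their rescaled copies lie inside $K$, where $\mu$ and $\mu|_K$ agree. Therefore we also have
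\begin{equation}\label{eq:limsup}
\limsup_{r\to0}\frac{\log S_{\mu,r}(q)}{\log r}\le\hat\tau(q).
\end{equation}
For $q\ge0$, the inequality $\mu\le\lambda|_{[0,\xi]}$ gives the matching bound for the lower limit. Thus $\tau(q)=\hat\tau(q)$ for $q\ge0$.

\medskip

\textbf{Second step: the endpoints}. Let $q<0$. By (\ref{eq:mu}),
\begin{equation}\label{eq:end}
\mu(E)=p_0\,\mu(dE)\qquad\text{for }E\subset(-\infty,1/d).
\end{equation}
Hence $\dim\mu(0)=\delta\log p_0$, and by reflection $\dim\mu(\xi)=\delta\log p_m$. Using a single ball at the appropriate endpoint, we see that the upper limit in (\ref{eq:limsup}) is also at most $\overline\alpha q$. We will prove that
\begin{equation}\label{eq:min}
\tau(q)=\min\{\hat\tau(q),\overline\alpha q\}\qquad(q<0).
\end{equation}
It remains to show that $r^{-\beta}S_{\mu,r}(q)$ is bounded as $r\to0$ whenever $\beta$ is less than this minimum.

Split a packing according to the position of the centers. Let $K=[\frac1{2d},\xi-\frac1{2d}]$. Since $\mu(B)^q\le\mu(B\cap K)^q$, the first step shows that the balls centered in $K$ contribute at most $Cr^\beta$. Let $A(r)$ be the supremum of $r^{-\beta}\sum\mu(B_i)^q$ over packings of radius $r$ with centers in $[0,\frac12]$. Applying (\ref{eq:end}) to the balls centered in $[0,\frac1{2d}]$, we obtain
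\[
A(r)\le p_0^qd^\beta A(dr)+C\qquad(r<\tfrac1{2d}).
\]
Here $p_0^qd^\beta<1$, because $\beta<\overline\alpha q\le q\delta\log p_0$. As $A$ is bounded on $[\frac1{2d},\frac12]$, it is bounded on $(0,\frac12]$. The balls centered in $[\xi-\frac12,\xi]$ are handled by reflection. This proves (\ref{eq:min}).

Finally, for $q<0$ the number $Z_n(q)^{1/|q|}$ is the $\ell^{|q|}$-norm of the vector $(1/\lambda(u))_{u\in\md^n}$, so it increases with $q$. Hence the continuous function $g(q)=\hat\tau(q)/q$ is nondecreasing on $(-\infty,0)$. Its infimum is $\alpha^*$, and it tends to $+\infty$ at $0$. Equation (\ref{eq:min}) says that $\tau(q)/q=\max\{g(q),\overline\alpha\}$. If $\alpha^*\ge\overline\alpha$, this gives $\tau=\hat\tau$. Otherwise we take $q_0=\max\{q<0:g(q)\le\overline\alpha\}$. $\blacksquare$

\bigskip

\textbf{Proof of Theorem \ref{theo:formalism}}. Suppose that $\hat\tau^*(\alpha)>-\infty$, and take $P_n$ from Lemma \ref{lemma:vectors}. Choose independent random words $U_n\in\md^n$ with distributions $P_n$. Let $\nu$ be the law of the point with base $d$ expansion
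\[
x=0.\,U_1\,w\,U_2\,w\,U_3\,w\ldots
\]
The word $W_n=U_1wU_2\cdots wU_n$ has a nonrandom length $N_n\sim n^2/2$, and $x\in\overline{I_{W_nw}}\subset I_{W_n}$. By Lemma \ref{lemma:product} and by independence, respectively,
\[
\log\lambda(W_n)=\sum_{i=1}^n\log\lambda(U_i)+O(n),\qquad
\log\nu(I_{W_n})=\sum_{i=1}^n\log P_i(U_i).
\]
Kolmogorov's strong law \cite[VII.8]{Fe} states that $n^{-2}\sum_{i\le n}(Y_i-\mathbb EY_i)\to0$ almost surely if the $Y_i$ are independent and $\sum_i i^{-4}\mathrm{Var}\,Y_i<\infty$. It applies to both sums, since their $i$-th terms are $O(i^{5/4})$. These terms have means $ia_i/\delta$ and $ih_i/\delta$. Hence, almost surely,
\[
\lim_{n\to\infty}\frac{\delta\log\lambda(W_n)}{N_n}=\alpha,\qquad
\liminf_{n\to\infty}\frac{\delta\log\nu(I_{W_n})}{N_n}\ge\hat\tau^*(\alpha).
\]
Let $r_n=d^{-N_n-k}$. By Corollary \ref{coro:balls}, $B(x,r_n)\subset I_{W_n}$ and $\lambda(B(x,r_n))\asymp\lambda(W_n)$. Since $\log r_{n+1}/\log r_n\to1$, these radii suffice to compute local dimensions. So for $\nu$-almost every $x$,
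\[
\dim\lambda(x)=\alpha\qquad\text{and}\qquad\ldim\nu(x)\ge\hat\tau^*(\alpha).
\]
The mass distribution principle \cite[Proposition 2.3]{Fa} says that a Borel set of positive $\nu$-measure on which $\ldim\nu\ge t$ has Hausdorff dimension at least $t$. Thus $G=\{x\in(0,1):\dim\lambda(x)=\alpha\}$ is nonempty and $\dim_HG\ge\hat\tau^*(\alpha)$.

Given $K$, choose $s$ and $l$ with $K\subset K_s$ and $[l,l+1]\subset d^sK$. The set $d^{-s}(l+G)$ lies in the interior of $K$. By Lemma \ref{lemma:compare}, both $\mu$ and $\mu|_K$ have local dimension $\alpha$ on it. Therefore $f_{\mu|_K}(\alpha)\ge\hat\tau^*(\alpha)$, an inequality which is trivial when $\hat\tau^*(\alpha)=-\infty$. Lemma \ref{lemma:upper} and Theorem \ref{theo:lq} give the reverse inequality for every $\alpha$.

Since $(0,\xi)$ is the union of the interiors of countably many intervals $K$, we also obtain
\[
\dim_H\{x\in(0,\xi):\dim\mu(x)=\alpha\}=\hat\tau^*(\alpha)\qquad(\alpha\in\bbr).
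\]
In particular, this set is nonempty if and only if $\hat\tau^*(\alpha)\ge0$. That condition means $q\alpha\ge\hat\tau(q)$ for all $q$, which is to say $\underline\alpha\le\alpha\le\alpha^*$. (Such $\alpha$ exist, because $\hat\tau^*$ is finite at the slope of any supporting line of $\hat\tau$.) Adding the points $0$ and $\xi$ does not change the dimension of a nonempty set, and their local dimensions were computed from (\ref{eq:end}). $\blacksquare$

\bigskip

Both theorems are now proved. It remains to compare our definitions with those of \cite{Sh}.

\bigskip

\textbf{Proof of Proposition \ref{prop:dictionary}}. 1. No nonzero integer translate of $V$ meets $[0,\xi]$, so (\ref{eq:mu}) gives
\begin{equation}\label{eq:barrier}
\mu(d^{-n}(j+E))=\eta_n(j)\mu(E)\qquad(E\subset V).
\end{equation}
The intervals $d^{-n}(j+V)$, $j\in J_n$, form a packing inside $V$ of radius $r\asymp d^{-n}$. Hence $\hat S_n(q)\le CS_{\mu|_V,r}(q)$.

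In the other direction, fix $s$ with $V\subset K_s$ and a grid interval $I'$ of generation $s$ whose closure lies in the interior of $V$. If $n$ is large and $I=d^{-n}[j,j+1)\subset I'$, then $j-1,j\in J_n$. Since $1<\xi<2$, equation (\ref{eq:mu}) gives $\mu(I)\asymp\eta_n(j)+\eta_n(j-1)$, so $\mu(I)^q\le C(\eta_n(j)^q+\eta_n(j-1)^q)$. Summing over $I$ and using Lemma \ref{lemma:compare}, we get $Z_{n-s}(q)\le C\hat S_n(q)$. The two bounds and Theorem \ref{theo:lq} identify the limit.

The supremum is obtained as in \cite{Sh}. The map $(j,j')\mapsto d^{n'}j+j'$ sends $J_n\times J_{n'}$ injectively into $J_{n+n'}$. Applying (\ref{eq:barrier}) with $E=d^{-n'}(j'+V)$ gives $\eta_{n+n'}(d^{n'}j+j')=\eta_n(j)\eta_{n'}(j')$. Thus $\hat S_{n+n'}\ge\hat S_n\hat S_{n'}$, and Fekete's lemma applies.

\medskip

2. For a word $\sigma$ of length $n$ put
\[
j=\sum_{i=1}^n\sigma_id^{n-i},\qquad\phi_\sigma(x)=d^{-n}(x+j),\qquad
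\gamma(\sigma)=\frac\delta n\log\rho(M(\sigma)).
\]
We must show that $\liminf_n\min_{|\sigma|=n}\gamma(\sigma)=\underline\alpha$ and $\sup_{\sigma_1\notin\{0,m\}}\gamma(\sigma)=\alpha^*$.

Induction on $n$ gives $M(\sigma)(l,l')=\eta_n(j+l-d^nl')$. No term is lost by restricting the indices, since $|l|<\xi$ and $p_{i+l-dl'}>0$ imply $d|l'|<m+\xi=d\xi$. Let $\|\cdot\|$ be the sum of the absolute values of the entries. By (\ref{eq:mu}), and its consequence $\eta_n(i)\le\mu(d^{-n}[i,i+\xi])$,
\begin{equation}\label{eq:norm}
\mu\big(\phi_\sigma((0,\xi))\big)\le\|M(\sigma)\|\le C\lambda\big(\phi_\sigma([-\xi,2\xi])\big).
\end{equation}
Therefore $\rho(M(\sigma))\le C\max_{u\in\md^n}\lambda(u)\le CZ_n(q)^{1/q}$ for every $q>0$. This gives $\liminf_n\min_{|\sigma|=n}\gamma(\sigma)\ge\underline\alpha$.

If $\sigma$ contains a digit other than $0$ and $m$, then the fixed point $x_\sigma$ of $\phi_\sigma$ lies in $(0,\xi)$, and $\mu\asymp\lambda$ near $x_\sigma$. Applying (\ref{eq:norm}) to the powers of $\sigma$ and using $\rho(M)=\lim_t\|M^t\|^{1/t}$, we find that
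\[
\gamma(\sigma)=\dim\mu(x_\sigma)=\dim\lambda(x_\sigma).
\]
So $\gamma(\sigma)\le\alpha^*$ by Theorem \ref{theo:formalism}.

For the two opposite inequalities take $\sigma=uw$ with $u\in\md^n$. The word $w$ contains a digit other than $0$ and $m$. A cyclic permutation moves that digit to the front without changing $\gamma$, so $\gamma(uw)$ is one of the values in the supremum. Since $x_\sigma=0.uwuw\ldots$, Lemma \ref{lemma:product} and Corollary \ref{coro:balls} give
\[
\log\lambda\big(B(x_\sigma,d^{-t(n+k)})\big)=t\log\lambda(u)+O(t).
\]
Hence $\gamma(uw)=\frac\delta n\log\lambda(u)+O(1/n)$, uniformly in $u$. By Lemma \ref{lemma:vectors}, suitable averages of these numbers over $u\in\md^n$ tend to $\underline\alpha$, and others tend to $\alpha^*$. So $\limsup_n\min_u\gamma(uw)\le\underline\alpha$ and $\liminf_n\max_u\gamma(uw)\ge\alpha^*$, as required. $\blacksquare$

\section{Examples and applications}

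The constant $\theta$ of (\ref{eq:theta}) gives a quick test for the failure of the unmodified formalism.

\begin{corollary}\label{coro:failure}
We have $\alpha^*\le\delta\log\theta$. In particular, $\alpha^*<\overline\alpha$ if $\theta>\min\{p_0,p_m\}$. Whenever $\alpha^*<\overline\alpha$, the multifractal formalism fails for $\mu$.
\end{corollary}
\textit{Proof}. For $q<0$, (\ref{eq:theta}) gives $Z_n(q)\le d^n\theta^{nq}$, so $\hat\tau(q)/q\le\delta\log\theta+1/|q|$. This proves the bound. Now let $\alpha^*<\alpha<\overline\alpha$. For $q\ge0$ we have $\tau(q)=\hat\tau(q)\le q\underline\alpha\le q\alpha$, and for $q<0$ we have $\tau(q)\le q\overline\alpha\le q\alpha$. Thus $\tau^*(\alpha)\ge0$. But by Theorem \ref{theo:formalism}, $f_\mu(\alpha)=-\infty$ for all such $\alpha$ with at most one exception. $\blacksquare$

\medskip

For regular weights, $\theta\ge\min\{p_0,p_m\}$, and so $\alpha^*\le\overline\alpha$. Equality in the first bound requires a digit of weight $\min\{p_0,p_m\}$ that is alone in its residue class, hence lies strictly between $m-d$ and $d$. If there is no such digit, the formalism fails. This recovers the corresponding implication of \cite[Proposition 4.1]{Sh}.

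Up to scaling, the $m$-fold convolution of the Cantor measure is the case $d=3$, $p_i=2^{-m}\binom mi$. For $m=3$ we have $\theta=1/4>1/8=p_0$. For $m=4$ we have $\theta=5/16$, so $\alpha^*\le\log(16/5)/\log3$, which is the exact value computed in \cite{Sh}. There is no barrier digit when $m\ge4$, but Theorems \ref{theo:lq} and \ref{theo:formalism} apply to every $m\ge3$. They also apply to the convolutions of biased Cantor measures, whatever the bias.

\section{Remarks and open questions}

\begin{enumerate}
\item For the measures considered here, Theorem \ref{theo:formalism} confirms both conjectures in the last section of \cite{Sh}: the extreme dimensions $\underline\alpha$ and $\alpha^*$ are attained, and the formalism holds on closed intervals in the interior of the support. See \cite{F,FL,R1} for earlier results of this kind.

\item The proof neither uses nor establishes differentiability of $\hat\tau$. Lemma \ref{lemma:vectors} differentiates only the finite sums $Z_n$, which is why possible corners of $\hat\tau$ and the ends of the spectrum need no separate treatment.

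\item Lemma \ref{lemma:compare} depends on the base being an integer and on the digits being consecutive. We do not know whether a comparison measure as simple as $\lambda$ exists for other systems with the weak separation condition, such as Bernoulli convolutions with a Pisot parameter.
\end{enumerate}

\end{document}
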